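\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{A classification of quadrature groups for finite free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oN}{\overline{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
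\DeclareMathOperator{\Sym}{Sym}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}

\begin{document}

\begin{abstract}
Campbell and Yin introduced a quadrature property for compact subgroups of $U_d$, in connection with finite free convolutions, and verified it for three series of groups. We show that the property is equivalent to a single integral identity. We then determine, for every $d$, all compact groups which have it in every orthonormal basis. Up to scalars, they are the groups containing an irreducible reflection group, an explicit class of monomial groups, and four exceptional groups in dimensions $4$ and $5$. Any other group has the property only in a null set of bases. We also give necessary and sufficient conditions for each of the three convolution formulae.
\end{abstract}

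\maketitle

\section{Introduction}

The finite free convolutions of Marcus, Spielman, and Srivastava \cite{MSS} are three operations on polynomials of degree $d$ which compute expected characteristic polynomials of randomly rotated matrices. For $A \in M_d(\bC)$ and $i+j \leq d$, put
\[ \det(xI-A) = \sum_{k=0}^d (-1)^k \sfe_k(A) x^{d-k}, \qquad \gamma_{ij} = \frac{(d-i)!\,(d-j)!}{d!\,(d-i-j)!}. \]
Integrals over compact groups are always taken against Haar probability measure. One coefficient at a time, the symmetric additive, symmetric multiplicative, and asymmetric additive convolution formulae read as follows.

\begin{thm}[\cite{MSS}]\label{thm:MSS}
Let $G = U_d$ and $0 \leq k \leq d$. For normal $A,B \in M_d(\bC)$,
\begin{align}
\int_G \sfe_k(A+UBU^*)\,dU &= \sum_{i+j=k} \gamma_{ij}\,\sfe_i(A)\,\sfe_j(B), \label{eq:add} \\
\int_G \sfe_k(AUBU^*)\,dU &= \binom{d}{k}^{-1} \sfe_k(A)\,\sfe_k(B). \label{eq:mult}
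\end{align}
For arbitrary $A,B \in M_d(\bC)$,
\begin{equation}\label{eq:asym}
\iint_G \sfe_k\big((A+UBU')(A+UBU')^*\big)\,dU\,dU' = \sum_{i+j=k} \gamma_{ij}^2\,\sfe_i(AA^*)\,\sfe_j(BB^*).
\end{equation}
\end{thm}

It is also shown in \cite{MSS} that the finite group of signed permutation matrices can take the place of $U_d$. Campbell and Yin \cite{CY} studied this phenomenon through the following condition on the entries $u_{ij}$ of $U$.

\begin{defn}[{\cite[Definition 1.3]{CY}}]\label{def:QP}
A compact group $G \leq U_d$ has the \emph{quadrature property} if, whenever $0 \leq k \leq d$ and $\bfp : [k] \to [d]$, the number
\[ \sum_{\sigma \in S_k} \sgn(\sigma) \int_G \prod_{i=1}^k u_{i\bfp(i)} \overline{u_{\sigma(i)\bfp(i)}}\,dU \]
equals $(d-k)!/d!$ for injective $\bfp$ and vanishes for all other $\bfp$.
\end{defn}

Their main theorem \cite[Theorem 1.4]{CY} is that $U_d$, $O_d$, and the hyperoctahedral groups $H_d^s$ ($2 \leq s \leq \infty$) have this property. The purpose of this paper is to replace these examples by a classification.

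Definition \ref{def:QP} depends on the basis, whereas its application to \eqref{eq:add} and \eqref{eq:mult} begins by diagonalizing $A$ and $B$. We therefore say that $G$ has the \emph{strong quadrature property} if $Q^*GQ$ has the quadrature property for every $Q \in U_d$. Our first result reduces each of the two properties to one integral. Put
\[ m(G) := \int_G (\tr U)^d\,\overline{\det U}\,dU. \]

\begin{thm}\label{thm:Criterion}
Let $G \leq U_d$ be compact.
\begin{enumerate}
\item We have
\[ \int_G u_{11} u_{22} \cdots u_{dd}\,\overline{\det U}\,dU \geq \frac{1}{d!}, \]
with equality if and only if $G$ has the quadrature property.
\item The number $m(G)$ is a positive integer, and $G$ has the strong quadrature property if and only if $m(G)=1$. If $m(G)>1$, the set of $Q \in U_d$ for which $Q^*GQ$ has the quadrature property has Haar measure zero.
\end{enumerate}
\end{thm}

Neither integral changes if $G$ is replaced by $\bT G$, where $\bT$ is the group of unitary scalars. A \emph{reflection} is a unitary matrix, of any order, whose fixed space is a hyperplane. We write $\eps_1,\ldots,\eps_d$ for the standard basis of $V = \bC^d$, and $\cC_d$ for the Clifford group, which is recalled in Section \ref{sec:Heis}. Here is the main result.

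\begin{thm}\label{thm:Main}
Let $d \geq 2$. A compact group $G \leq U_d$ has the strong quadrature property if and only if $\bT G$ is conjugate in $U_d$ to one of the following:
\begin{enumerate}
\item a group whose reflections generate an irreducible subgroup;
\item a group of monomial matrices which induces all of $S_d$ on the coordinate lines, contains a non-scalar diagonal matrix, and contains a matrix $U$ with $U\eps_1 = \eps_1$ and $\det U \neq 1$;
\item one of four exceptional groups:
\begin{itemize}
\item for $d=4$, the group $\bT \cdot (2.A_7)$;
\item for $d=4$, the preimages under $\cC_4 \to S_6$ of $A_6$ and of its subgroup $3^2{:}4$ of order $36$;
\item for $d=5$, the group $\cC_5$.
\end{itemize}
\end{enumerate}
For $d \geq 6$, item (1) may be replaced by the list $U_d$, $\bT O_d$, and $\bT W$, where $W$ is one of the reflection groups $S_{d+1}$, $W(E_6)$, $G_{34}$, $W(E_7)$, $W(E_8)$ and has rank $d$.
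\end{thm}

All the groups considered in \cite{CY} belong to (1), and our proof for (1) is a short piece of linear algebra. The completeness of the list relies on the classification of finite simple groups. Modulo scalars, the exceptional groups have orders $2520$, $5760$, $576$, and $3000$; the last is the Horrocks--Mumford group \cite{HoMu}. For a group which is not on the list, we do not describe the null set of bases in which the quadrature property holds, beyond the criterion in Theorem \ref{thm:Criterion}.

The link with the convolution formulae passes through the following condition:
\begin{equation}
\Lambda^k V \text{ is an irreducible representation of } G \text{ for all } 0 \leq k \leq d. \tag{E}
\end{equation}

\begin{thm}\label{thm:Convolution}
Let $G \leq U_d$ be compact.
\begin{enumerate}
\item Each of \eqref{eq:add} and \eqref{eq:mult}, required for all $k$ and all normal $A,B$, is equivalent to \textup{(E)}. Under \textup{(E)}, both hold for arbitrary $A,B$.
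\item Formula \eqref{eq:asym} holds for all $k,A,B$ if and only if \textup{(E)} holds and the $\Lambda^k V$ are pairwise non-isomorphic.
\item If $G$ has the strong quadrature property, then \eqref{eq:add} and \eqref{eq:mult} hold for $G$, and \eqref{eq:asym} holds for $\bT G$.
\end{enumerate}
\end{thm}

Part (3) amends Theorem 1.5 in the arXiv version of \cite{CY}, which derives all three formulae from the quadrature property alone. Remark \ref{rem:Counter} shows that the strong property and the scalars cannot simply be dropped. The conclusions of \cite{CY} for $U_d$, $O_d$, and $H_d^s$ are unaffected.

Let us compare these results with earlier work. The condition in Theorem \ref{thm:Convolution}(2) is property $(\mathcal{P}1)$ of Hall, Puder, and Sawin \cite{HPS}. The sufficiency statements in parts (1) and (2) of that theorem are essentially contained in \cite{HPS,MSS}. Irreducible reflection groups satisfy $(\mathcal{P}1)$ by a theorem of Steinberg \cite[\S 14]{St}. Finite groups satisfying (E) were studied by Magaard, Malle, and Tiep \cite{MMT} in answer to a question of Gross, and Liebeck \cite{Li} classified the linear groups satisfying (E).

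The strong quadrature property implies (E) and is strictly stronger. For instance, $\bT A_{d+1}$ satisfies $(\mathcal{P}1)$ for odd $d \geq 3$, but has $m>1$ by Lemma \ref{lem:Necessary}. Thus part (1) of our list strengthens the irreducibility statement in Steinberg's theorem, and the list as a whole is different from those of \cite{MMT,Li}. The steps below which use only (E) are not claimed as new, although we give direct arguments for them. They follow the general pattern used by Guralnick and Tiep \cite{GT} for the moments of $|\tr U|$; see also \cite{BNRT}.

Section 2 collects the group theory that we need, and Section 3 proves Theorem \ref{thm:Criterion}. The reflection, monomial, and primitive cases of Theorem \ref{thm:Main} occupy Sections 4, 5, and 6. Section 7 returns to the convolution formulae.

\section{Preliminaries}

If $\bT \leq G$, we write $\oG = G/\bT$. When $\oG$ is finite,
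\begin{equation}\label{eq:Finite}
m(G) = \frac{1}{|\oG|} \sum_{g \in \oG} \frac{(\tr g)^d}{\det g},
\end{equation}
where each summand is independent of the choice of representative. By Schur's theorem on degrees of irreducible projective representations, (E) then implies
\begin{equation}\label{eq:Degree}
\binom{d}{k} \text{ divides } |\oG| \quad \text{and} \quad \binom{d}{k}^2 \leq |\oG| \qquad (0 \leq k \leq d).
\end{equation}

\subsection{Heisenberg and Clifford groups}\label{sec:Heis}

The following facts are standard; see e.g.\ \cite{BRW}. Suppose that $\bT \leq N \leq U_d$, that $N$ is irreducible, and that $\oN$ is an elementary abelian $p$-group. Then $d = p^n$, and $N$ is conjugate to the \emph{Heisenberg group} $\cN_d$, generated by $\bT$ and the translation and modulation operators on $\ell^2(\mathbb{F}_p^n)$. We have $|\oN| = d^2$, and a set of representatives of $\oN$ is an orthogonal basis of $M_d(\bC)$. Commutators in $N$ are $p$-th roots of unity. The eigenvalues of a non-scalar element of $N$ form a coset of the $p$-th roots of unity, and each has multiplicity $d/p$.

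The \emph{Clifford group} $\cC_d$ is the normalizer of $\cN_d$ in $U_d$. Its action on $\oN$ identifies $\cC_d/\cN_d$ with $\Sp_{2n}(p)$. In particular, $\cC_4/\cN_4 \cong S_6$ and $\cC_5/\cN_5 \cong \SL_2(5)$.

\subsection{Quasisimple groups}

Character values and outer automorphisms are taken from the Atlas \cite{Atlas}, and the names and degrees of reflection groups from \cite{ST}. We also use the list, due to Hiss and Malle \cite{HM}, of all irreducible representations of finite quasisimple groups of degree at most $250$.

\begin{lem}\label{lem:List}
Let $d \geq 4$, let $L \leq U_d$ be finite, quasisimple, and irreducible, and put $S = L/Z(L)$. Suppose that \eqref{eq:Degree} holds with $\Aut S$ in place of $\oG$. Then either $L$ is $A_{d+1}$ in its standard representation, or $L$ appears in the following table.
\[ \begin{array}{r|l}
d & L \\ \hline
4 & 2.A_5,\ 2.A_6,\ 2.A_7,\ 2.\PSL_2(7),\ 2.\PSU_4(2) \\
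5 & A_5,\ \PSL_2(11),\ \PSU_4(2) \\
6 & 3.A_6,\ 6.A_6,\ 3.A_7,\ 6.A_7,\ 2.\PSL_2(11),\ 6.\PSL_3(4), \\
  & \PSU_4(2),\ 6_1.\PSU_4(3),\ 2.J_2 \\
7 & \Sp_6(2) \\
8 & 2.A_8,\ 2.A_9,\ 4_1.\PSL_3(4),\ 2.\Sp_6(2),\ 2.\Omega_8^+(2) \\
10 & 2.\PSL_3(4),\ 2.M_{22} \\
12 & 6.\mathrm{Suz}
\end{array} \]
\end{lem}

\begin{proof}
Set aside the standard representation of $A_{d+1}$. For $d = 4,\ldots,10$, the least common multiple of the $\binom{d}{k}$ is $12$, $10$, $60$, $105$, $280$, $252$, $2520$ respectively, and the rows of the table are read off from \cite{HM}.

For $11 \leq d \leq 250$, the inequality in \eqref{eq:Degree} leaves only the following entries of \cite{HM}: $S = \PSU_5(2)$ with $d=11$; $\PSp_4(5)$ with $d=12,13$; $G_2(4)$ and $\mathrm{Suz}$ with $d=12$; $\PSp_6(3)$ with $d=13,14$; $\mathrm{Co}_2$ with $d=23$; and $\mathrm{Co}_1$ with $d=24$. The divisibility condition requires the prime $7$ when $d=11$, the prime $11$ when $12 \leq d \leq 14$, and the prime $17$ when $d=23,24$. Only $\mathrm{Suz}$ survives.

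For $d>250$ we have $|\Aut S| \geq 4^d/(d+1)^2 > 2^{1.9d} > 2^{476}$, which excludes the sporadic groups. If $S=A_n$, then $n>50$, and the bounds for non-standard and spin representations \cite{Ra}, \cite[\S 5.3]{KL} give $d \geq n(n-3)/2 > \log_2 n!$, a contradiction. Finally let $S$ be of Lie type with parameter $q$, and let $\ell$ be the rank of the ambient algebraic group. (For Suzuki and Ree groups, $q^2$ is the size of the field.) The order formulae give $|\Aut S| \leq q^{5\ell^2}$. The Landazuri--Seitz bounds \cite{LS}, whose exceptions are far too small to occur here, give $d \geq (q^\ell-1)/2$. So $\log_2 |\Aut S| \leq 5(\log_2(2d+1))^2 < 1.9d$, again a contradiction.
\end{proof}

\section{Quadrature property and the determinant}

Consider the space
\[ \cI(G) := \{ \xi \in V^{\otimes d} : U^{\otimes d}\xi = (\det U)\,\xi \text{ for all } U \in G \}. \]
The orthogonal projection onto $\cI(G)$ is $P_G = \int_G \overline{\det U}\,U^{\otimes d}\,dU$. Taking the trace gives $m(G) = \dim \cI(G)$. Equivalently, $m(G)$ is the dimension of the space of $d$-linear forms $f$ on $V$ satisfying
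\begin{equation}\label{eq:Form}
f(Uv_1,\ldots,Uv_d) = (\det U)\,f(v_1,\ldots,v_d) \qquad (U \in G).
\end{equation}
Let $\Pi$ be the orthogonal projection onto the line of antisymmetric tensors. This line lies in $\cI(G)$, so $m(G) \geq 1$ and $P_G - \Pi$ is an orthogonal projection. For $q : [d] \to [d]$, write $\eps_q = \eps_{q(1)} \otimes \cdots \otimes \eps_{q(d)}$, and put $\eps = \eps_{\mathrm{id}}$.

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
The integral in (1) is
\[ \langle P_G \eps,\eps \rangle = \frac{1}{d!} + \| (P_G-\Pi)\eps \|^2, \]
which proves the inequality. Equality is the case $k=d$, $\bfp = \mathrm{id}$ of Definition \ref{def:QP}, so it is necessary for the quadrature property.

Conversely, suppose that equality holds. Then $P_G\eps = \Pi\eps$, and so for every $q \in S_d$,
\begin{equation}\label{eq:Perm}
\int_G \overline{\det U} \prod_{i=1}^d u_{iq(i)}\,dU = \langle \eps_q, P_G\eps \rangle = \frac{\sgn(q)}{d!}.
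\end{equation}
The number in Definition \ref{def:QP} is the integral of
\[ \Phi_{\bfp}(U) := \overline{\det (u_{i\bfp(j)})_{i,j \leq k}}\ \prod_{i=1}^k u_{i\bfp(i)}. \]
If $\bfp$ is not injective, this function is zero. If $\bfp$ is injective, Jacobi's identity for the complementary minors of $U$ and $U^{-1}=U^*$ gives
\[ \Phi_{\bfp}(U) = \overline{\det U} \sum_{\substack{q \in S_d \\ q|_{[k]} = \bfp}} \sgn(q) \prod_{i=1}^d u_{iq(i)}. \]
There are $(d-k)!$ terms, and by \eqref{eq:Perm} each contributes $1/d!$ to the integral. This proves (1).

It follows that $Q^*GQ$ has the quadrature property if and only if
\[ (P_G-\Pi)(Q\eps_1 \otimes \cdots \otimes Q\eps_d) = 0. \]
Since $U_d$ is Zariski dense in $M_d(\bC)$, the tensors $Q\eps_1 \otimes \cdots \otimes Q\eps_d$ span $V^{\otimes d}$. The equation therefore holds for all $Q$ exactly when $P_G = \Pi$, that is, when $m(G)=1$. Otherwise its left side is a non-zero real analytic function on the connected manifold $U_d$, and it vanishes only on a null set.
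\end{proof}

\begin{lem}\label{lem:Necessary}
Suppose that $d \geq 2$ and $m(G)=1$. Then \textup{(E)} holds, and there is no non-zero homogeneous polynomial $F$ of degree $d$ with $F \circ U = (\det U)F$ for all $U \in G$.
\end{lem}

\begin{proof}
We have $\Lambda^{d-k}V \cong (\Lambda^k V)^* \otimes \det$ and $\Lambda^k V \otimes \Lambda^{d-k}V \subseteq V^{\otimes d}$. Hence $\End_G(\Lambda^k V)$ embeds in $\cI(G)$ and is one-dimensional. The polarization of $F$ would be a solution of \eqref{eq:Form} which is not alternating.
\end{proof}

\section{The reflection case}

The argument of this section rests on one observation. If $f$ satisfies \eqref{eq:Form} and a reflection $R \in G$ fixes $v_1,\ldots,v_d$, then $f(v_1,\ldots,v_d)=0$, because $\det R \neq 1$.

\begin{prop}\label{prop:Reflection}
If $d \geq 2$ and the reflections in $G$ generate an irreducible subgroup, then $m(G)=1$.
\end{prop}

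\begin{proof}
Let $\cL$ be the set of linear forms whose kernel is the fixed hyperplane of a reflection in $G$. This set is stable under $G$. It spans $V^*$, since the reflections have no common non-zero fixed vector. Choose a basis $x_1,\ldots,x_d$ of $V^*$ inside $\cL$, and let $b_1,\ldots,b_d$ be the dual basis. Join distinct $i,j \in [d]$ by an edge if $\ell(b_i)\ell(b_j) \neq 0$ for some $\ell \in \cL$.

We claim that this graph is connected. If not, write $[d] = I \sqcup J$ with $I,J$ non-empty and no edges between them. Then every element of $\cL$ lies in $X_I := \mathrm{span}\{x_i : i \in I\}$ or in $X_J$. Let $R \in G$ be a reflection with form $\ell$, and let $j \in J$. Then $x_j \circ R = x_j + t\ell$ for a scalar $t$, and this form belongs to $\cL$. If $\ell \in X_I$, this forces $t=0$. So in either case $x_j \circ R \in X_J$. Thus $X_J$ is stable under all reflections in $G$, contrary to irreducibility.

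Now let $f$ satisfy \eqref{eq:Form}, and put $c(q) = f(b_{q(1)},\ldots,b_{q(d)})$ for $q : [d] \to [d]$. If $q$ omits a value $j$, then all the arguments lie in $\ker x_j$, so $c(q)=0$. Next let $q \in S_d$, and let $\{i,j\}$ be an edge arising from $\ell \in \cL$. Define vectors in $\ker \ell$ by
\[ w_i = w_j = \ell(b_j)b_i - \ell(b_i)b_j, \qquad w_k = b_k - \frac{\ell(b_k)}{\ell(b_i)}\,b_i \quad (k \neq i,j). \]
Expand $f(w_{q(1)},\ldots,w_{q(d)})$ by multilinearity. A term can be non-zero only if it involves every $b_k$, and for $k \neq i,j$ the vector $b_k$ occurs only in $w_k$. Therefore
\[ 0 = f(w_{q(1)},\ldots,w_{q(d)}) = -\ell(b_i)\ell(b_j)\,\big( c(q) + c((i\,j) \circ q) \big). \]
The transpositions along the edges of a connected graph generate $S_d$. So $c(q) = \sgn(q)\,c(\mathrm{id})$ for all $q \in S_d$, and $f$ is a multiple of the determinant.
\end{proof}

\section{The monomial case}

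For monomial groups we can decide both the quadrature property and its strong form.

\begin{prop}\label{prop:Monomial}
Let $d \geq 2$, and let $G$ be a compact group of monomial matrices containing $\bT$. Let $D$ be its diagonal subgroup, and let $G_1 = \{ U \in G : U\eps_1 = \eps_1 \}$.
\begin{enumerate}
\item $G$ has the quadrature property if and only if $G/D = S_d$.
\item $m(G)=1$ if and only if $G/D = S_d$, $D \neq \bT$, and $G_1 \not\leq SU_d$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $u_{11} \cdots u_{dd}\,\overline{\det U}$ is the indicator of $D$, so its integral is $1/|G/D|$. Theorem \ref{thm:Criterion} gives (1), and for (2) we may assume that $G/D = S_d$.

The group $G$ permutes the lines $\bC\eps_q$ in $V^{\otimes d}$. By Frobenius reciprocity, $m(G)$ counts the orbits of those lines on which the stabilizer acts by $\det$. The bijections $q$ form one such orbit. Hence $m(G)>1$ if and only if there are positive integers $a_1,\ldots,a_r$, with $r<d$ and sum $d$, such that
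\begin{equation}\label{eq:Mono}
\prod_{i=1}^r u_{ii}^{a_i} = \det U \quad \text{for all } U \in G \text{ preserving each of } \bC\eps_1,\ldots,\bC\eps_r.
\end{equation}
If $D=\bT$, this holds for $r=d-1$ and $(a_i) = (2,1,\ldots,1)$. For $r=1$, it is equivalent to $G_1 \leq SU_d$. It remains to show that if $D \neq \bT$ and \eqref{eq:Mono} holds with $r \geq 2$, then $G_1 \leq SU_d$.

The group $D$ is stable under permutations of the diagonal entries. Apply \eqref{eq:Mono} to $t = \diag(t_1,\ldots,t_d) \in D$ and to the matrix obtained by exchanging $t_i$ and $t_d$, where $i \leq r$. This gives $(t_i/t_d)^{a_i}=1$. Permuting the entries again and putting $s = \gcd(a_1,\ldots,a_r)$, we obtain
\begin{equation}\label{eq:Diag}
t_1^s = \cdots = t_d^s \quad \text{and} \quad \det t = t_1^d \qquad (t \in D).
\end{equation}
Since $D \neq \bT$, we have $s \geq 2$. Thus $2 \leq r \leq d/2$, and in particular $d \geq 4$ and $r \leq d-2$.

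By \eqref{eq:Diag}, the restriction of $\det$ to $G_1$ factors through $G_1/(G_1 \cap D) = S_{d-1}$. It therefore suffices to prove that $\det U = 1$ for some $U \in G_1$ inducing the transposition $(d-1\ d)$. By \eqref{eq:Mono}, this will follow if $u_{ii}^s=1$ for $2 \leq i \leq r$.

If $d \geq 5$, choose $Y \in G$ inducing $(1\ i)$. The commutator $YUY^{-1}U^{-1}$ lies in $D$. Its first entry is $u_{ii}$, and its $j$-th entry is $1$ for $j \notin \{1,i,d-1,d\}$. So \eqref{eq:Diag} gives $u_{ii}^s=1$.

If $d=4$, then $r=s=2$, and $U^2 = \diag(1,u_{22}^2,w,w) \in D$ for some $w$. Now \eqref{eq:Diag} gives $w^2=1$ and $u_{22}^2w^2=1$, so $u_{22}^2=1$.
\end{proof}

\section{The primitive case}

Call a compact group $G$ \emph{admissible} if $\bT \leq G \leq U_d$, condition (E) holds, and $G$ is not conjugate to a monomial group. By Lemma \ref{lem:Necessary} and Proposition \ref{prop:Monomial}, only admissible groups remain to be examined.

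\subsection{Normal subgroups}

\begin{lem}\label{lem:Normal}
Let $G$ be admissible.
\begin{enumerate}
\item Suppose that $V = X_1 \otimes \cdots \otimes X_r$ with $r \geq 2$ and all $\dim X_i \geq 2$, and that $G$ permutes the subalgebras $\End X_i$ by conjugation. Then $r=2$, $d=4$, and $G$ interchanges the two subalgebras.
\item Every normal subgroup of $G$ is scalar or irreducible. In particular, if $G$ contains a reflection, then its reflections generate an irreducible subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F_i$ be the operator on $V \otimes V$ exchanging the two copies of $X_i$. Conjugation by $G$ permutes the $F_i$. Their joint eigenvalues on $\Lambda^2 V$ are all the sign vectors with product $-1$. For $r \geq 3$, the operator $\sum_i F_i$ would be a non-scalar $G$-endomorphism of $\Lambda^2 V$, so $r=2$. As $F_1$ is not scalar on $\Lambda^2 V$, the group $G$ must interchange $F_1$ and $F_2$. So $\dim X_1 = \dim X_2$. In the decomposition
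\[ \Lambda^3 V = (\Sym^3 X_1 \otimes \Lambda^3 X_2) \oplus (\Lambda^3 X_1 \otimes \Sym^3 X_2) \oplus (\mathbb{S}_{(2,1)}X_1 \otimes \mathbb{S}_{(2,1)}X_2), \]
the last summand is non-zero and invariant. Hence the others vanish, and $\dim X_i = 2$.

(2) The isotypic components $V_i$ of a normal subgroup $N$ are permuted by $G$. If there are several, then $\bigoplus_i \Lambda^2 V_i$ is a proper invariant subspace of $\Lambda^2 V$. It is then zero, which makes $G$ monomial in some orthonormal basis. So there is only one, and $V = X \otimes Y$ with $N$ spanning $\End X \otimes 1$. The group $G$ normalizes this algebra and its commutant. By (1), either $\dim X = 1$ or $\dim Y = 1$.
\end{proof}

\begin{lem}\label{lem:Infinite}
If $G$ is admissible and $\oG$ is infinite, then $G$ is conjugate to $U_d$ or $\bT O_d$.
\end{lem}

\begin{proof}
The center of the identity component $G^\circ$ is scalar by Lemma \ref{lem:Normal}. So $K = [G^\circ,G^\circ]$ is a non-trivial connected semisimple normal subgroup, and it is irreducible.

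Suppose that $K$ preserves a non-zero bilinear form. The form is unique up to a scalar, so $G$ rescales it. If it is alternating, then $\Lambda^2 V$ contains an invariant line, so $d=2$ and $G=U_2$. If it is symmetric, we may assume that $K \leq SO_d$ and $G \leq \bT O_d$. The complexified Lie algebra of $K$ is then an invariant subspace of $\mathfrak{so}_d(\bC) \cong \Lambda^2 V$, so $K = SO_d$. For odd $d$ we have $\bT SO_d = \bT O_d$, and for even $d$ the group $\bT SO_d$ is reducible on $\Lambda^{d/2}V$. Hence $G = \bT O_d$.

Suppose now that $V$ is not self-dual for $K$. The simple factors of $K$ give a tensor decomposition as in Lemma \ref{lem:Normal}(1). Since $SU_2 \otimes SU_2$ is self-dual, there is only one factor. Its type is $A_n$ with $n \geq 2$, $D_n$ with $n$ odd, or $E_6$. For these types, the only non-trivial outer automorphism takes $V$ to $V^*$. So $G$ acts on $K$ by inner automorphisms. Hence $G = \bT K$, and $K$ satisfies (E).

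Let $\lambda$ be the highest weight of $V$, and call $\sum n_i$ the \emph{depth} of a weight $\lambda - \sum n_i\alpha_i$, where the $\alpha_i$ are the simple roots. Wedging a weight vector of depth $j$ with a basis of the weight spaces of smaller depth produces a highest weight vector, in an exterior power which depends only on $j$. By (E), there is at most one weight of each depth. Depth one shows that $\lambda = t\omega_1$ is a multiple of a fundamental weight, whose node we label $1$. For every path $1=i_1,\ldots,i_j$ in the Dynkin diagram, $\lambda - \alpha_{i_1} - \cdots - \alpha_{i_j}$ is a weight. So the diagram is a single path starting at $1$. Finally $t=1$, since otherwise $\lambda - 2\alpha_1$ is a second weight of depth two. Thus $K = SU_d$.
\end{proof}

When $\oG$ is finite, we fix a minimal normal subgroup $\oN$ of $\oG$. Its preimage $N$ is irreducible by Lemma \ref{lem:Normal}. If $\oN$ is abelian, we may therefore assume that $N = \cN_d \leq G \leq \cC_d$, and $H := G/N$ is an irreducible subgroup of $\Sp_{2n}(p)$.

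\subsection{Subgroups of Clifford groups}

\begin{lem}\label{lem:Small}
Let $G$ be admissible, with $\oG$ finite. If $d \leq 3$, then $G$ contains a reflection. If $\oN$ is abelian, then $d \leq 5$.
\end{lem}

\begin{proof}
Every non-scalar element of $U_2$ is a scalar multiple of a reflection. For $d=3$, either $\oN$ is non-abelian or $H$ is an irreducible subgroup of $\SL_2(3)$. In both cases $\oG$ contains an involution, and an involution of $U_3/\bT$ is represented by a reflection.

Let $\oN$ be abelian and $d=p^n$. Put $q=p$ for odd $p$, and $q=4$ for $p=2$. Commutators in $N$ are $p$-th roots of unity and $p$ divides $\binom{q}{2}$, so $E = \{ x \in N : x^q = 1 \}$ is a finite normal subgroup of $G$, with $N = \bT E$. Suppose that $q<d$. The trace of $x \in E$ on $\Lambda^q V$ is $\binom{d}{q}$ if $x$ is scalar. Otherwise it is $d/p$ for odd $p$, and $\binom{d/2}{2}$ for $p=2$. These numbers are positive, so $E$ has non-zero fixed vectors in $\Lambda^q V$. But $E$ does not act trivially there, which contradicts (E). Hence $d=4$ or $d=p$.

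If $d = p \geq 7$, then by \eqref{eq:Degree} the number $\binom{p}{3}$ divides $p^3(p^2-1)$. So $p-2$ divides $18$, and $p=11$. This is impossible, because $7$ divides $\binom{11}{5}$ but not $11^3 \cdot 120$.
\end{proof}

\begin{lem}\label{lem:Four}
The preimages of $A_6$ and $3^2{:}4$ in $\cC_4$ have $m=1$. Conversely, let $d=4$, let $G$ be admissible with $\oG$ finite and $\oN$ abelian, and suppose that $m(G)=1$. Then $G$ contains a reflection or is conjugate to one of these two groups.
\end{lem}

\begin{proof}
We use the double cover $SU_4 \to SO_6$ given by $X = \Lambda^2 V$. In a suitable real orthonormal basis $y_1,\ldots,y_6$ of $X$, the image of $\cN_4 \cap SU_4$ is the diagonal subgroup $\Delta$ of $SO_6$. For any $\cN_4 \leq G \leq \cC_4$, the image $\Gamma$ of $G \cap SU_4$ consists of all signed permutation matrices of determinant one whose underlying permutation lies in $H = G/\cN_4 \leq S_6$.

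The representations $\Sym^2 V$ and $\Sym^2 V^*$ are the two eigenspaces $\Lambda_+$ and $\Lambda_-$ of the Hodge operator $*$ on $\Lambda^3 X$, where $*^2=-1$. Thus
\[ m(G) = \dim \Hom_\Gamma(X \oplus \Lambda_-,\, X \oplus \Lambda_+). \]
Under $\Delta$, the space $X$ is a sum of six distinct characters. Each of $\Lambda_\pm$ is a sum of the same ten further distinct characters, indexed by the partitions $\{I,I^c\}$ of $[6]$ into two triples. The corresponding lines of $\Lambda_\pm$ lie in the plane spanned by $y_I := \bigwedge_{i \in I} y_i$ and $*y_I$. An element of $\Gamma$ which preserves $I$ acts on this plane as $\pm 1$, and so acts on the two lines by the same scalar. An element which takes $I$ to $I^c$ acts on it as $\pm *$, and so acts on the two lines by opposite scalars. By Frobenius reciprocity, $m(G)=1$ if and only if
\begin{equation}\label{eq:Triples}
\text{$H$ is transitive, and every triple is taken to its complement by some $h \in H$.}
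\end{equation}

The group $A_6$ satisfies \eqref{eq:Triples}. So does $3^2{:}4 = (S_3 \wr S_2) \cap A_6$, with blocks $\{1,2,3\}$ and $\{4,5,6\}$. Indeed, the element $(3\,4)(1\,5\,2\,6)$ exchanges the blocks and takes $\{1,2,4\}$ to its complement, and the subgroup $3^2$ is transitive on the nine partitions other than the block partition.

For the converse, suppose that $H$ satisfies \eqref{eq:Triples} and that $G$ has no reflection. An element of $H$ of cycle type $(2,2,2)$ would lift to an element of $\Gamma$ with square $-1$. A preimage of this in $SU_4$ has eigenvalues $i,i,i,-i,-i,-i$ on $\Lambda^2 V$, so it has a triple eigenvalue on $V$ and is a scalar multiple of a reflection. Hence $H$ has no element of type $(2,2,2)$, and therefore no $6$-cycle. A permutation taking a triple to its complement has only even cycles, so all the elements $h$ in \eqref{eq:Triples} have type $(4,2)$.

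The primitive groups of degree six are $\PSL_2(5)$, $\mathrm{PGL}_2(5)$, $A_6$, and $S_6$. The first has no element of order four, and the second and fourth contain $6$-cycles. So if $H$ is primitive, then $H = A_6$. If $H$ preserved a partition into pairs, the sign changes on those pairs would generate a normal subgroup of $\oG$ of order four inside $\oN$, contrary to minimality.

There remains the case of two blocks $B,B'$ of size three. For $a \in B$ and $b \in B'$, an element of $H$ taking $(B \setminus \{a\}) \cup \{b\}$ to its complement must exchange the blocks and exchange $a$ with $b$. There are exactly two such permutations of type $(4,2)$, and they are mutually inverse. So $H$ contains all $18$ of these permutations, and they generate $3^2{:}4$. This has index two in $S_3 \wr S_2$, which contains elements of type $(2,2,2)$. Hence $H = 3^2{:}4$.
\end{proof}

\begin{lem}\label{lem:Five}
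Let $\cN_5 \leq G \leq \cC_5$, with $H = G/\cN_5$ irreducible on $\mathbb{F}_5^2$. Then $m(G)=1$ if and only if $G = \cC_5$.
\end{lem}

\begin{proof}
For $h \in \SL_2(5)$, let $\theta(h)$ be the average of $(\tr g)^5/\det g$ over the $25$ elements of $\cC_5/\bT$ above $h$. Then $m(G)$ is the average of $\theta$ over $H$, and $\theta(1)=125$.

If $h$ does not have order $1$ or $5$, then $h-1$ is invertible, so the $25$ elements are conjugate under $\cN_5$. They form an orthogonal basis of $M_5(\bC)$, so the average of $|\tr g|^2$ over them is $1$. Hence $|\theta(h)|=1$. A proper irreducible subgroup $H$ has order at most $24$ and prime to $5$. For such $H$ we get $m(G) \geq (125-23)/24 > 1$.

Now let $H = \SL_2(5)$. The Weil representation $\SL_2(5) \to SU_5$, a sum of irreducible representations of degrees $3$ and $2$, provides a representative above each $h$. Its character takes the values $1,-1,-1,1,1$ on the $1,20,30,20,24$ elements of orders $2,3,4,6,10$. These are therefore also the values of $\theta$.

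The elements of order $5$ form two classes of size $12$. They are represented by $\diag(\zeta^{ax^2})_{x \in \mathbb{F}_5}$, where $\zeta = e^{2\pi i/5}$ and $a$ is a non-zero square or a non-square. Above such an element, only the five matrices $\diag(\zeta^{ax^2+bx})$ have non-zero trace. They have determinant $1$, and their traces are Gauss sums with fifth power $(\frac{a}{5})\,5^{5/2}$. So the two classes cancel, and
\[ m(\cC_5) = \frac{125+1-20-30+20+24}{120} = 1. \qedhere \]
\end{proof}

\subsection{Non-abelian minimal normal subgroups}

\begin{lem}\label{lem:Simple}
The group $2.A_7 \leq U_4$ has $m=1$. Conversely, let $d \geq 4$, let $G$ be admissible with $\oG$ finite and $\oN$ non-abelian, and suppose that $m(G)=1$. Then, up to conjugacy, one of the following holds:
\begin{enumerate}
\item $d=4$, and $G$ contains a reflection or equals $\bT \cdot (2.A_7)$;
\item $G = \bT W$, where $W$ is $S_{d+1}$, $G_{33}$, $W(E_6)$, $G_{34}$, $W(E_7)$, or $W(E_8)$.
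\end{enumerate}
\end{lem}

\begin{proof}
The simple factors of $\oN$ lift to commuting quasisimple groups, and these give a tensor decomposition of $V$. If there are several, Lemma \ref{lem:Normal}(1) shows that $V = \bC^2 \otimes \bC^2$ and that $G$ interchanges the factors. Up to conjugacy, $A_5$ is the only finite non-abelian simple subgroup of $U_2/\bT$, and it is its own normalizer. So we may assume that $\oG = A_5 \wr S_2$. Then $G$ contains the flip of $\bC^2 \otimes \bC^2$, which is a reflection.

Otherwise $\oN = S$ is simple, and $L = [N,N]$ is quasisimple and irreducible. Let $T$ be the normalizer of $L$ in $U_d$, modulo $\bT$. It is the stabilizer in $\Aut S$ of the representation, and $S \leq \oG \leq T$. By \eqref{eq:Degree}, Lemma \ref{lem:List} applies. We sort its groups into five classes.

\smallskip
\emph{(a) Derived groups of reflection groups.} The groups $A_{d+1}$, $2.\PSU_4(2)$, $\PSU_4(2)$ with $d=5$, $\PSU_4(2)$ with $d=6$, $6_1.\PSU_4(3)$, $\Sp_6(2)$, and $2.\Omega_8^+(2)$ are the derived groups of
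\[ W = S_{d+1},\ G_{32},\ G_{33},\ W(E_6),\ G_{34},\ W(E_7),\ W(E_8) \]
respectively. In each case $T$ is the image of $W$. We have $T=S$ for $G_{32}$, $G_{33}$, and $W(E_7)$. In the other four cases $|T:S|=2$, and $W$ has an invariant polynomial of degree $d$. As $L \leq SU_d$, Lemma \ref{lem:Necessary} then excludes $\oG = S$. So $G = \bT W$ in every case.

\smallskip
\emph{(b) Groups which fail \textup{(E)}.} The representations of $2.A_5$, $2.A_6$, and $2.J_2$ are symplectic, so $\Lambda^2 V$ contains an invariant line.

For $2.A_9$ and $2.\Sp_6(2)$, the representation is real and $T=S$. For $2.A_8$, the group $T = S_8$ is realized through $S_8 \leq SO_7$ and $\mathrm{Spin}_7 \leq SO_8$. In these three cases $G$ is conjugate into $\bT SO_8$, so $\Lambda^4 V$ is reducible.

The irreducible projective representations of $A_5$ and $S_5$ have degree less than $\binom{5}{2}$, and those of $\PSL_2(11)$ and $\mathrm{PGL}_2(11)$ have degree less than $\binom{6}{3}$. This excludes $A_5$ with $d=5$, and $2.\PSL_2(11)$. For $2.\PSL_3(4)$ we have $|T| = 40320 < \binom{10}{5}^2$. For $6.\mathrm{Suz}$ we have $T=S$, and $\mathrm{Suz}$ has no irreducible character of degree $\binom{12}{6}=924$.

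\smallskip
\emph{(c) Groups which are too small.} Since $m(G)=1$, formula \eqref{eq:Finite} gives
\[ d^d \leq |\oG| + \sum_{g \neq 1} |\tr g|^d, \qquad \text{while} \qquad \sum_{g \in \oG} |\tr g|^2 = |\oG|. \]
If $|\tr g| \leq 2$ for all $g \neq 1$ in $T$, it follows that $d^d \leq (1+2^{d-2})|T|$. This bound on traces holds for $3.A_6$, $6.A_6$, $3.A_7$, and $6.A_7$, where $|T| \leq 2520$; but $17 \cdot 2520 < 6^6$. It also holds for $4_1.\PSL_3(4)$, where $T = \PSL_3(4).2_3$; but $65 \cdot 40320 < 8^8$.

For $2.M_{22}$ we have $|T| = 887040$, and the bound on traces holds except on $330$ involutions with $|\tr g|=4$. This case is excluded because $257 \cdot 887040 + 330 \cdot 4^{10} < 10^{10}$.

\smallskip
\emph{(d) The group $6.\PSL_3(4)$.} The traces of $L$ lie in $\mathbb{Z}[e^{2\pi i/3}]$, so those of modulus $1$ or $2$ have positive sixth power. The modulus is $2$ on $1575$ elements of $S$, it is $1$ on $13824$ elements, and it is $0$ on the other non-identity elements. Thus
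\[ m(L) = \frac{6^6 + 2^6 \cdot 1575 + 13824}{20160} = 8. \]
Here $T = S.2_1$. On $T \setminus S$ we have $|\tr g|^2 \leq 2$, and $|\tr g|^2$ has average $1$, so $|\tr g|^6$ has average at most $4$. If $\oG = T$, we get $m(G) \geq (8-4)/2 = 2$.

\smallskip
\emph{(e) The groups $\PSL_2(11)$, $2.\PSL_2(7)$, and $2.A_7$.} In all three cases $T=S$, and we evaluate \eqref{eq:Finite} directly.

For $\PSL_2(11)$, the character takes the values $1$, $-1$, $0$, $1$, $(-1 \pm \sqrt{-11})/2$ on the $55$, $110$, $264$, $110$, $120$ elements of orders $2,3,5,6,11$. The fifth powers of the two irrational values add up to $-31$. So
\[ m = \frac{3125+55-110+110-60 \cdot 31}{660} = 2. \]

For the two groups of degree $4$, the character vanishes above the elements of even order in $S$. For elements of odd order we use the lift of odd order. The values at elements of order $7$ are $(1 \pm \sqrt{-7})/2$, and the fourth powers of these two numbers add up to $1$. In $\PSL_2(7)$ there are $48$ elements of order $7$, and $56$ elements of order $3$ with value $1$. So $m = (256+56+24)/168 = 2$.

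In $A_7$ there are $720$ elements of order $7$. The value is $-2$ on the $70$ three-cycles, $1$ on the other $280$ elements of order $3$, and $-1$ on the $504$ elements of order $5$. So
\[ m(2.A_7) = \frac{256 + 16 \cdot 70 + 280 + 504 + 360}{2520} = 1. \]
The two representations of $2.A_7$ of degree $4$ differ by an automorphism, so their images are conjugate.
\end{proof}

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We may assume that $\bT \leq G$. By Theorem \ref{thm:Criterion}, we must decide when $m(G)=1$. The groups in (1) and (2) have $m=1$ by Propositions \ref{prop:Reflection} and \ref{prop:Monomial}, and those in (3) by Lemmas \ref{lem:Four}, \ref{lem:Five}, and \ref{lem:Simple}.

Conversely, let $m(G)=1$. If $G$ is conjugate to a monomial group, Proposition \ref{prop:Monomial} places it in (2). Otherwise $G$ is admissible by Lemma \ref{lem:Necessary}. Lemmas \ref{lem:Infinite}--\ref{lem:Simple} then show that $G$ is in (3) or contains a reflection. In the latter case it is in (1), by Lemma \ref{lem:Normal}(2). For $d \geq 6$, the only admissible possibilities are those of Lemma \ref{lem:Infinite} and Lemma \ref{lem:Simple}(2), which gives the last assertion.
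\end{proof}

\begin{rem}
The four groups in (3) do not occur in (1) or (2). None of them has $S_d$ as a quotient, and none contains a reflection. For $2.A_7$ and $\cC_5$, the absence of reflections follows from the traces above, since a reflection has $|\tr U| \geq d-2$, with equality only when it has order two. For the subgroups of $\cC_4$, a reflection rescaled to lie in $SU_4$ has just two eigenvalues on $\Lambda^2 V$, both non-real. It would therefore induce a permutation of type $(2,2,2)$, which is odd.
\end{rem}

\section{Convolution formulae}

Write $\rho_k(A) = \Lambda^k A$, so that $\sfe_k(A) = \tr \rho_k(A)$.

\begin{proof}[Proof of (1) in Theorem \ref{thm:Convolution}]
Assume (E). By Schur's lemma,
\[ \int_G \rho_k(U)\rho_k(B)\rho_k(U)^*\,dU = \binom{d}{k}^{-1}\sfe_k(B)\,I, \]
which gives \eqref{eq:mult} for arbitrary $A,B$. If $x$ is not an eigenvalue of $A$, then
\[ \det(xI-A-UBU^*) = \det(xI-A) \sum_j (-1)^j \sfe_j\big((xI-A)^{-1}UBU^*\big). \]
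By \eqref{eq:mult}, the integral of this is
\[ \sum_j (-1)^j \binom{d}{j}^{-1} \sfe_{d-j}(xI-A)\,\sfe_j(B). \]
Now $\sfe_{d-j}(xI-A) = \sum_i (-1)^i \binom{d-i}{j} \sfe_i(A)\,x^{d-i-j}$ and $\binom{d-i}{j}/\binom{d}{j} = \gamma_{ij}$, so \eqref{eq:add} follows.

Next assume \eqref{eq:add} for normal matrices. Apply it with $k=d$ to $A^*$ and $zB$, where $A,B \in U_d$ and $z \in \bC$. We have
\[ \det(A^*+zUBU^*) = \det(A^*) \sum_j z^j \sfe_j(AUBU^*), \qquad \sfe_{d-j}(A^*) = \det(A^*)\,\sfe_j(A). \]
Comparing coefficients of $z^j$ gives \eqref{eq:mult} for unitary $A,B$.

Finally assume \eqref{eq:mult} for unitary $A,B$. By Burnside's theorem, $\rho_k(U_d)$ spans $\End(\Lambda^k V)$. Hence
\[ \int_G \tr\big( X\rho_k(U)Y\rho_k(U)^* \big)\,dU = \binom{d}{k}^{-1} \tr X \tr Y \]
for all $X,Y \in \End(\Lambda^k V)$. Taking $X=Y$ to be a $G$-invariant projection of rank $t$ gives $t = t^2/\binom{d}{k}$. So $t$ is $0$ or $\binom{d}{k}$, which is (E).
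\end{proof}

\begin{proof}[Proof of (2) and (3) in Theorem \ref{thm:Convolution}]
With $k=d$, $A=I$, and $B=zI$, formula \eqref{eq:asym} says that
\begin{equation}\label{eq:Orth}
\int_G |\det(I+zU)|^2\,dU = \sum_{j=0}^d |z|^{2j}.
\end{equation}
The coefficient of $z^j\bar z^{\,l}$ on the left is the inner product of the characters of $\Lambda^j V$ and $\Lambda^l V$. So these representations are irreducible and pairwise non-isomorphic.

Conversely, under this condition Schur orthogonality shows that $\int_G \delta(U)\overline{\delta'(U)}\,dU$ has the same value for $G$ as for $U_d$, for any two minors $\delta,\delta'$. By the Cauchy--Binet formula, $\sfe_k(MM^*)$ is the sum of the squared moduli of the $k \times k$ minors of $M$. Each minor of $A+UBU'$ is a linear combination of products of a minor of $U$ and a minor of $U'$. So the left side of \eqref{eq:asym} is the same for $G$ as for $U_d$, and Theorem \ref{thm:MSS} applies. This proves (2).

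The strong quadrature property implies (E), by Lemma \ref{lem:Necessary} for $d \geq 2$ and trivially for $d=1$. The scalars act on the $\Lambda^k V$ by distinct characters. So (3) follows from (1) and (2).
\end{proof}

\begin{rem}\label{rem:Counter}
Let $d \geq 2$. The group of permutation matrices has the quadrature property, by Proposition \ref{prop:Monomial}(1). But if $A=B$ is the all-ones matrix and $k=1$, the two sides of \eqref{eq:mult} are $d^2$ and $d$. The group $SU_d$ has the strong quadrature property, because $\bT SU_d = U_d$. But $\Lambda^0 V \cong \Lambda^d V$ for this group, so at $z=1$ the two sides of \eqref{eq:Orth} are $d+3$ and $d+1$.
\end{rem}

\end{document}
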